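# About the photon distribution of thermal light emitted by a body with a linear mean response

Claude

*Autonomous unpublished manuscript*

Consider one phase space cell of light of frequency $\omega$ leaving a body of temperature $T$ and absorptivity $a$, with $0<a<1$. Put

$$q=e^{-\hbar\omega/kT},\qquad N=\frac{q}{1-q},\qquad P_n=(1-q)q^n,\qquad R=1-a,\qquad r=\sqrt R .$$

Kirchhoff's law gives $aN$ for the mean number of photons emitted into the vacuum. To what extent do the laws for mean values determine the whole distribution $P_n^{out}$?

Independent transmission of photons through the surface gives [1,2]

$$P_n^{out}=P_n^{G}\equiv\frac{(aN)^n}{(1+aN)^{n+1}} .\tag{1}$$

Lebedev [3] argued that Eq. (1) conflicts with Einstein's fluctuation formula [4] and proposed wave-like, all-or-nothing transmission:

$$P_n^{out}=aP_n,\qquad n\ge1 .\tag{2}$$

He left open whether other distributions are possible. The bunching parameter $g=\langle n(n-1)\rangle/\langle n\rangle^2$ equals $2$ for Eq. (1) and $2/a$ for Eq. (2).

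The accepted answer is Eq. (1), which is the statistical form of Kirchhoff's law due to Bekenstein and Schiffer [5]. Beenakker [6] derived it, with a multimode generalization, by writing the outgoing field operator as a linear function of the incident one plus independent Gaussian noise. This is an assumption about correlations of all orders, and linearity of mean values does not justify it. Chia et al. [7] found devices with a linear mean field and signal-dependent noise. Nosal and Teretenkov [8] found reservoirs with identical mean energy transport and different bunching.

Here the problem is treated without a model of the noise. It will be shown that Kirchhoff's law and Einstein's formula admit a continuum of distributions, including both (1) and (2). If the first and second moments of the field obey linear optics, however, microreversibility gives $g\le2(1+N)$ for any body at any temperature. In the Wien region $N\ll1$ the largest possible deviation from Eq. (1) is found exactly to leading order.

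## The laws of linear optics and the photon distribution of thermal light

Describe the body by an arbitrary quantum channel $\Phi$, that is, a completely positive trace-preserving map from the incident cell to the outgoing cell. Then $P_n^{out}=\langle n|\Phi(|0\rangle\langle0|)|n\rangle$. Define a state $\rho$ of two modes, $b$ (outgoing light) and $c$ (a record of the incident light), by

$$\langle m,n|\rho|m',n'\rangle=\sqrt{P_nP_{n'}}\;\langle m|\Phi(|n\rangle\langle n'|)|m'\rangle .\tag{3}$$

Channels correspond one-to-one to states $\rho$ whose $c$-marginal is the thermal state $\gamma=\sum P_n|n\rangle\langle n|$. Call the body *admissible* if it satisfies three conditions.

**I. Energy conservation.** The element (3) vanishes unless $m-n=m'-n'$.

**II. Microreversibility.** Exchanging $b$ and $c$ in $\rho$ gives the state (3) of another channel, which describes the time-reversed body. For a body with time-reversal symmetry the two coincide.

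**III. Linear mean response.** For both bodies and every incident state,

$$\langle b\rangle_{out}=r\langle b\rangle_{in},\qquad \langle b^2\rangle_{out}=R\langle b^2\rangle_{in},\qquad \langle b^\dagger b\rangle_{out}=R\langle b^\dagger b\rangle_{in}+aN .\tag{4}$$

Conditions I and II hold for energy-conserving scattering by any body with Gibbs weights $p_\alpha$. Indeed, the element (3) is then $\sum_{\alpha\beta}p_\alpha\sqrt{P_nP_{n'}}\,S_{m\beta,n\alpha}S^*_{m'\beta,n'\alpha}$. Nonzero terms have $p_\alpha P_n=p_\beta P_m$ and $p_\alpha P_{n'}=p_\beta P_{m'}$, and time reversal transposes $S$.

Condition III combines Fresnel's law, with the reflection phase absorbed into $b$, and Kirchhoff's law with the thermal noise power shared equally by all quadratures. Nothing is assumed about higher moments.

The standard model $b_{out}=rb_{in}+\sqrt a\,d$, with $d$ an independent thermal mode, will be called the Gaussian body. It is admissible and emits the distribution (1). Its state $\rho_G$ is Gaussian, with $\langle b^\dagger b\rangle=\langle c^\dagger c\rangle=N$ and $\langle bc\rangle=r\sqrt{N(N+1)}$.

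**Theorem.**

1. *Every admissible body, whatever its absorptivity, satisfies*
$$g\le 2(1+N)\ \text{ for all }N,\qquad g\ge2-16N\ \text{ for }N\le1/50 .\tag{5}$$
*In particular, Eq. (2) is impossible when $e^{-\hbar\omega/kT}<R$.*

2. *Fix $a$ and let $N\to0$. Over all admissible bodies,*
$$\inf g=2-8RN+o(N),\qquad \sup g=2+\kappa N+o(N),\qquad \kappa=\big(\sqrt{2R}+\sqrt{1+R}\big)^2-8R,\tag{6}$$
$$\sup\sum_n|P_n^{out}-P_n^G|=2a^2\max(8R,\kappa)\,N^3+o(N^3).\tag{7}$$

3. *For fixed $a$ and $n$, $P_n^{out}=P_n^G\,[1+O(\sqrt N)]$ uniformly over admissible bodies. For each $n\ge3$ a relative deviation of order $\sqrt N$ is attained.*

## Einstein's formula does not select the distribution

In Eq. (11) of Ref. [3], the distribution in a cavity formed by the body and a mirror is written as the sum of the distributions of successive reflections. Under hypothesis (1) every term is already normalized, so the sum is not a probability distribution.

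A round trip in the cavity actually applies $\Phi$ to the state. For the Gaussian body, $i$ round trips turn the vacuum into a thermal state of mean $(1-R^i)N$. The limit is $\gamma$, and Einstein's formula $\langle n^2\rangle=N+2N^2$ holds.

The channel $\tau\mapsto R\tau+a\gamma$ emits the distribution (2) and also drives the cavity to $\gamma$. It obeys the last law in (4), but it multiplies the mean field by $R$ instead of $\sqrt R$.

There are many other possibilities. Let

$$B(m|n)=\binom nm R^ma^{n-m},\qquad (X_0,X_1,X_2,X_3,\dots)=(1,-2,1,0,\dots).$$

For fixed $m\le n$ the diagonal elements of $\rho_G$ are $P_n[B(m|n)+O(N)]$. Delete the off-diagonal elements and add $\eta P_2X_mX_n$ to the diagonal. The result is symmetric, and it is positive for small $N$ if $-\min(a^2,R^2)<\eta<aR$.

Since $\sum X_m=\sum mX_m=0$, this body preserves $\gamma$ and obeys Kirchhoff's law for every incident state. As $N\to0$ its bunching tends to $2(1+\eta/a^2)$, which can be any number between $2\max(0,2a-1)/a^2$ and $2/a$. This answers the question left open in [3]. For $a<2-\sqrt2$ even antibunched emission passes both tests.

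## Calculation of $\langle n^2\rangle$ for an arbitrary admissible body

Replacing $\rho$ by its real part in the Fock basis preserves I–III and $P_n^{out}$, so we take $\rho$ real. Both marginals are thermal, so all moments are finite.

Condition III for the body says that a monomial of degree at most two in $b,b^\dagger$ has the same average in $\rho$ as in $\rho_G$, whatever its degree in $c,c^\dagger$. For the reversed body it says the same with $b$ and $c$ exchanged. Hence **every polynomial of degree at most five has its Gaussian average**. The use of this symmetry below parallels the computation of fourth moments for classical exchangeable pairs [9].

Put $Q=aN$, $\lambda=r\sqrt q$, $x=\lambda^2$, and

$$u=b-\lambda c^\dagger,\qquad v=c-\lambda b^\dagger .$$

The pair averages needed for Wick's theorem are

$$\langle u^\dagger u\rangle=\langle v^\dagger v\rangle=\langle v^\dagger c\rangle=Q,\qquad \langle vu\rangle=-\lambda Q,\qquad\langle cu\rangle=0 .\tag{8}$$

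Let $\Pi$ project on the vacuum of $c$. Since $\Pi u^2=\Pi b^2$ and $P_0=1/(1+N)$,

$$\frac{Q^2g}{1+N}=\langle u^{\dagger2}\Pi u^2\rangle\le\langle u^{\dagger2}u^2\rangle=2Q^2 .\tag{9}$$

This is the upper bound in (5).

The lower bound requires polynomials of degree six. Only terms of degree three in each mode can deviate from their Gaussian averages. The order of factors does not affect the deviation, because commutators lower the degree. By condition I there are just two real unknowns,

$$z=\langle b^\dagger b^2c^\dagger c^2\rangle-\langle b^\dagger b^2c^\dagger c^2\rangle_G,\qquad w=\langle b^3c^3\rangle-\langle b^3c^3\rangle_G .$$

Taking the Gaussian parts from (8) and collecting these terms, we obtain

$$\begin{aligned}
A_1&=\langle u^{\dagger2}c^\dagger c\,u^2\rangle=2Q^2N-4\lambda z,\\
A_2&=\langle u^{\dagger3}u^3\rangle=6Q^3-\lambda^3(18z+2w),\\
A_3&=\langle u^\dagger v^\dagger c^2u^2\rangle=(1+2x)z+xw,\\
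A_4&=\langle u^\dagger v^\dagger(c^\dagger c+2)vu\rangle=Q^2[(N+2)(1+x)+Q]-2\lambda(1+x)z .
\end{aligned}\tag{10}$$

Write $M=c^\dagger c+2$. Acting on Fock states one checks that $\Pi=1-c^\dagger c+c^{\dagger2}M^{-1}c^2$. For $\mu>0$ let $Y=M^{-1/2}c^2u^2+\mu\lambda M^{1/2}vu$. The inequalities $\langle Y^\dagger Y\rangle\ge0$ and $A_2\ge0$ give

$$\langle u^{\dagger2}\Pi u^2\rangle\ge2Q^2-A_1-2\mu\lambda A_3-\mu^2xA_4-\mu A_2 .$$

The unknown $w$ cancels, and the right side equals

$$Q^2\big\{2-2N-6\mu Q-\mu^2x[(N+2)(1+x)+Q]\big\}+2\lambda z\big[2-\mu(1-7x)+\mu^2x(1+x)\big].\tag{11}$$

Suppose $N\le1/50$, so that $x\le RN\le1/50$. The last bracket is positive at $\mu=2$ and negative at $\mu=5/2$. Choose $\mu$ to be a root between them. The expression in braces is then at least $2-2N-15aN-15RN=2-17N$. Thus $g\ge(1+N)(2-17N)\ge2-16N$, which proves part 1.

The upper bound is stable under imperfect reflection. Suppose that, for both bodies, the first two coefficients in (4) are replaced by real numbers $r_1\in(0,1)$ and $r_2$. Take $\lambda=r_1\sqrt q$ and compare with the Gaussian body of amplitude coefficient $r_1$. In $u^{\dagger2}u^2$ only the terms $4\lambda^2b^\dagger b\,cc^\dagger$ and $\lambda^2(b^2c^2+\text{h.c.})$ can have different averages. Using $\langle b^\dagger b\,cc^\dagger\rangle=(1+R)N(N+1)$ and $\langle b^2c^2\rangle=2r_2N(N+1)$, we get

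$$g\le\frac{2(1+N)}{a^2}\Big[(1-r_1^2)^2+2r_1^2(R+r_2-2r_1^2)\Big].\tag{12}$$

## Calculation of the photon distribution in the Wien region

In this section the constants in $O(\cdot)$ depend only on $a$ and on the photon numbers involved. The method constrains transition probabilities through coherences, a connection known in quantum thermodynamics [10].

Since $\rho\ge0$, there are real vectors $e_{m,n}$ with

$$e_{m,n}\cdot e_{m',n'}=\langle m|\Phi(|n\rangle\langle n'|)|m'\rangle .$$

The probability of $m$ outgoing photons for $n$ incident ones is $K(m|n)=|e_{m,n}|^2$. Normalization and the laws (4) read

$$\begin{gathered}
\sum_mK(m|n)=1,\qquad\sum_m mK(m|n)=Rn+aN,\\
\sum_m\sqrt{\tbinom mk}\;e_{m,n}\cdot e_{m-k,n-k}=r^k\sqrt{\tbinom nk},\qquad k=1,2,\quad n\ge k .
\end{gathered}\tag{13}$$

A tilde will mark the reversed body. By condition II we may take $e_{m,n}=q^{(m-n)/2}\tilde e_{n,m}$, so that

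$$K(m|n)\le q^{m-n},\qquad P_n^{out}=q^n\tilde K(0|n).\tag{14}$$

Expanding the squares and using (13), we find for $n\ge1$ the exact identity

$$\sum_{m\ge1}\big|\sqrt m\,e_{m,n}-r\sqrt n\,e_{m-1,n-1}\big|^2=aN .\tag{15}$$

For $m\le n$ put $f_{m,n}=e_{m,n}/\sqrt{B(m|n)}$. Because $mB(m|n)=RnB(m-1|n-1)$, the corresponding term of (15) is $mB(m|n)|f_{m,n}-f_{m-1,n-1}|^2$. These differences are therefore $O(\sqrt N)$. By (14) we also have $\sum_{m\le n}B(m|n)|f_{m,n}|^2=1+O(N)$.

Induction on $n$ now gives $|f_{m,n}|^2=1+O(\sqrt N)$: the differences settle $m\ge1$, and normalization settles $m=0$. The same holds for the reversed body, so

$$P_n^{out}=(aq)^n\,[1+O(\sqrt N)].\tag{16}$$

This is the estimate in part 3.

At the next order we need the transitions $n\to n+1$. The estimates just obtained, applied to $\tilde f_{n,n+1}$, give

$$e_{n+1,n}=\sqrt{aN(n+1)R^n}\;[h+O(\sqrt N)],\tag{17}$$

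where the unit vector $h$ does not depend on $n$. The term $m=n+1$ of (15) is therefore $aR^nN+O(N^{3/2})$. By (14), the terms $m\ge n+2$ contribute $O(N^2)$ to (13) and (15). Taking $n=1,2$ in (15), we obtain

$$\begin{aligned}
R\,|f_{1,1}-f_{0,0}|^2&=a^2N+O(N^{3/2}),\\
2R^2|f_{2,2}-f_{1,1}|^2+2Ra\,|f_{1,2}-f_{0,1}|^2&=a^2(1+R)N+O(N^{3/2}).
\end{aligned}$$

For $D=|f_{2,2}-f_{0,0}|^2$ the triangle inequality then gives

$$0\le\frac{2R^2D}{a^2}\le\big(\sqrt{2R}+\sqrt{1+R}\big)^2N+O(N^{3/2}).\tag{18}$$

The next few equalities hold up to $O(N^{3/2})$. Eqs. (13) and (17) with $k=n=2$ give $f_{0,0}\cdot f_{2,2}=1-3aN$. Also $|f_{0,0}|^2=1-aN$. Hence $K(2|2)=R^2(1-5aN+D)$, while $K(3|2)=3aR^2N$. Subtracting the first two relations in (13) at $n=2$,

$$K(0|2)=1-2R-aN+K(2|2)+2K(3|2)=a^2-a^2(1+R)N+R^2D .\tag{19}$$

Let $\Delta_n=P_n^{out}-P_n^G$. Since $P_2^G=a^2q^2[1+(3R-1)N+O(N^2)]$, Eq. (19) for the reversed body gives

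$$\Delta_2=q^2(R^2\tilde D-4Ra^2N)+O(N^{7/2}).$$

By (14) and (16), $\sum_{n\ge3}n^2|\Delta_n|=O(N^{7/2})$. Together with $\sum\Delta_n=\sum n\Delta_n=0$, this yields

$$g=2-8RN+\frac{2R^2\tilde D}{a^2}+O(N^{3/2}),\qquad \sum_n|\Delta_n|=2a^2N^2|g-2|+O(N^{7/2}).\tag{20}$$

Eqs. (18) and (20) show that no admissible body goes beyond the limits (6) and (7).

## Bodies for which the limits are attained

We now construct bodies with time-reversal symmetry which obey (13) exactly for all photon numbers.

**Positivity.** Eqs. (13) contain only products of vectors at most two steps apart on a line $n-m=j$. It is enough to prescribe these products so that every three consecutive vectors have a nonnegative Gram matrix. Each vector can then be built from its two predecessors and a new orthogonal direction, as in the completion of band matrices [11]. Different lines are taken orthogonal, and lines with $j<0$ are fixed by the symmetry of $\rho$.

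Call $(f_0,f_1,f_2)=(f_{m-2,n-2},f_{m-1,n-1},f_{m,n})$ a triple of level $n$, and put $y_i=(f_i-f_{i-1})/\sqrt N$. When $|f_0|^2>0$, its Gram matrix is nonnegative exactly when the $2\times2$ matrix

$$\Gamma_{ik}=y_i\cdot y_k-\frac{(y_i\cdot f_0)(y_k\cdot f_0)}{|f_0|^2}\tag{21}$$

is nonnegative.

The Gaussian body is a pure loss of transmission $R/(1+Q)$ followed by an ideal amplifier of gain $1+Q$ [12]. Multiplying the amplitudes for losing $j+l$ photons and gaining $l$, we obtain

$$f^G_{m,m+j}=\frac{(1+N)^{j/2}}{(1+Q)^{m+(j+1)/2}}\sum_{l=0}^m\binom ml\binom{j+l}l^{-1/2}\theta^{l/2}\,h_{j,l},\qquad\theta=\frac{a^2N(1+N)}R,\tag{22}$$

with orthonormal $h_{j,l}$. For this body, therefore, $y_i\cdot f_0=O(\sqrt N)$ and $y_i\cdot y_k=\ell_j^2+O(N)$, where $\ell_j=a/\sqrt{R(j+1)}$.

The matrix $\binom ml$, for $l=0,1,2$ and three consecutive $m$, has determinant one. The Gram determinant is thus positive, and at least of order $N^3$ for small $N$. Consequently, on any fixed finite set of levels,

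$$\Gamma^G\ge c_0N,\qquad c_0>0 .\tag{23}$$

**The linear constraints.** Add $N\varepsilon_k(m,n)$ to $f^G_{m,n}\cdot f^G_{m-k,n-k}$, for $k=0,1,2$ and finitely many $k\le m\le n$, and extend symmetrically. The quantity $|f_{m,n}-f_{m-k,n-k}|^2/N$ changes by

$$s_k(m,n)=\varepsilon_0(m,n)+\varepsilon_0(m-k,n-k)-2\varepsilon_k(m,n),\qquad k=1,2 .$$

We may use $\varepsilon_0,s_1,s_2$ as independent variables. If the changes in the terms with $m>n$ are ignored, Eqs. (13) become

$$\begin{gathered}
\sum_mB(m|n)\varepsilon_0=\sum_m mB(m|n)\varepsilon_0=0,\\
\sum_mB(m-1|n-1)\,s_1=0,\qquad\sum_mB(m-2|n-2)\,(s_2-\varepsilon_0)=0,
\end{gathered}\tag{24}$$

where all variables have arguments $(m,n)$. Any $s_2$ is allowed, since the equations containing $\varepsilon_0$ are solved by taking $B(m|n)\varepsilon_0$ proportional to $X_m$ at each level $n\ge2$.

Every finitely supported solution of (24) can be corrected to an exact solution of (13). The ignored terms at level $n$ contain only $\varepsilon_k$ of higher levels, with the same $k$ and with coefficients $O(N)$. Going down from the highest level, we cancel them by adjusting $\varepsilon_0(0,n)$, $\varepsilon_0(1,n)$, $\varepsilon_1(n,n)$ and $\varepsilon_2(n,n)$, where these are defined.

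At $n=0$ there are two equations and only one variable. The equation for the mean follows from all the others, however, because a symmetric change of $\rho$ leaves $\langle b^\dagger b-c^\dagger c\rangle$ unchanged.

The corrections are $O(N\max|\varepsilon|)$. If $\varepsilon_0,s_1,s_2$ vanish above level $L$, no triple above level $L+2$ is affected.

**First perturbation.** Put $\sigma_*=(a/R)\sqrt{(1+R)/2}$, which exceeds $\ell_0$. Fix any $\delta$ with $0<\delta<\ell_0+\sigma_*$, and choose $0<\sigma<\sigma_*$ with $|\sigma-\ell_0|<\delta<\sigma+\ell_0$. Set

$$s_1(2,2)=\sigma^2-\ell_0^2,\qquad s_1(1,2)=-\frac Ra(\sigma^2-\ell_0^2),$$

and all other $s_1$ to zero. This satisfies the equation for $s_1$ in (24), and $\sigma<\sigma_*$ ensures $\ell_1^2+s_1(1,2)>0$.

All limiting lengths $|y_i|$ are then positive. We can therefore choose $s_2$ at levels 2 and 3 so that the limiting triangles with sides $|y_1|,|y_2|,|y_1+y_2|$ are nondegenerate. At level 2 we take the sides $\ell_0,\sigma,\delta$.

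Now $\Gamma$ has a positive definite limit at levels 2 and 3. It equals $\Gamma^G+O(N)$ at levels 4 and 5, and it is unchanged above them.

**Second perturbation.** Fix $L\ge5$. Add the solution with $s_1=0$ and with $s_2=-t$ at levels $4,\dots,L$, where $t>0$ is small. At these levels it lowers $y_1\cdot y_2$ by $t/2$, so the limit of $\Gamma$ becomes positive definite. The limits at levels 2 and 3 do not change.

Levels $L+1$ and $L+2$ were untouched by the first perturbation. There $\Gamma$ changes by at most $CtN$, with $C$ independent of $t$ and $N$. By (23) it stays positive if $t<c_0/C$.

For all sufficiently small $N$ we have thus obtained an admissible body with $\tilde D=D=\delta^2N+O(N^2)$. Since $\delta$ is arbitrary in $(0,\ell_0+\sigma_*)$, both ends of (18) are approached. By (20), this proves part 2.

**Third perturbation.** Given $n\ge3$, take $L=n+2$ above. Add the solution with $s_1=s_2=0$ and

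$$B(m|n)\,\varepsilon_0(m,n)=\eta N^{-1/2}(-1)^m\binom3m$$

at the single level $n$. It satisfies (24), because a third difference annihilates quadratic polynomials.

Only triples of level at most $L$ are affected. In them $|f_0|^2$ and $y_i\cdot y_k$ change by $O(\sqrt N)$, and $y_i\cdot f_0$ changes by $O(\eta)$. Thus $\Gamma$ changes by $O(\eta^2)+O(\sqrt N)$ and remains positive for small fixed $\eta$. The resulting body has $P_n^{out}=q^n[a^n+\eta\sqrt N+O(N)]$. This completes the proof of the theorem.

The theorem concerns a single phase space cell, as does Ref. [3]. Its optimality statements refer to the class defined by I–III, and no material realization of the extremal bodies is claimed. Within this class the distribution is not unique, but in the Wien region it is confined to a narrow range. For light of wavelength 600 nm from a body at 3000 K, $N\approx3.4\times10^{-4}$, and Eq. (5) gives $1.994<g<2.001$ for every absorptivity. The wave-like hypothesis would give $g=5$ at $a=0.4$.
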